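\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{MEMORY AND LOCAL QUASI-EQUILIBRIUM. CONSISTENT FOKKER-PLANCK EQUATIONS FOR SUPERCOOLED COLLOIDAL SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-Markovian Fokker-Planck equations can govern the conditional
probability of a particle at local quasi-equilibrium from every time origin and in every
confining potential. If the medium assigns a relaxation function to each eigenvalue of the
Fokker-Planck operator, this is possible if and only if those functions are generated by
distances in a random tree. A two-time mobility passes the test only when it carries no
memory. We construct the tree for every friction kernel made of Maxwell modes, allowing for
an age-dependent rate of structural relaxation. In particular, the fractional Fokker-Planck
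equation of any order $0<\alpha<1$ is obeyed exactly by a stationary, time-reversible and
ergodic process with continuous paths. A generalized Stokes-Einstein relation follows, with
an exact expression for its correction factor and a sharp bound on its low-frequency exponent.
\end{abstract}
\maketitle

\section{Introduction}

A particle in a supercooled suspension remembers its past over many decades of time. Its
friction depends on frequency, its correlation functions may age, and its diffusion
coefficient departs from the Stokes-Einstein value \cite{bonn}. A closed equation for the
conditional probability $P(x_0,t_0|x,t)$, valid under arbitrary static forces, would contain
every two-time measurement on such a particle.

Rub\'{\i}, Santamar\'{\i}a-Holek and P\'erez-Madrid \cite{rubi} obtained an equation of this
kind from the hypothesis of local quasi-equilibrium. Memory enters it through a mobility
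$B(t_0;t)$, and the lack of equilibration with the bath through a temperature $T=AT_B$. They
arrived at $D\eta=kT_BA/6\pi R$ and fitted the form $A=1+b(\tau\omega)^\epsilon$ to
experiment. Time-local equations are exact for the generalized Langevin equation with linear
forces \cite{adelman}, but their counterpart for other forces is not known \cite{goychuk}.
The other established description places the memory in a time convolution \cite{zwanzig}, as
in the fractional Fokker-Planck equation \cite{mbk}. For wide classes of kernels and forces
its solutions are represented by diffusions with a random time change \cite{sokolov,bender}.
Those representations refer to a single time origin. From a later origin the underlying
random walk obeys a different equation, and for power-law kernels it ages and is not ergodic
\cite{allegrini,burov}. Grey Brownian motion makes the increments of a free particle
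stationary, but it is not ergodic either \cite{grey}.

The common difficulty is that an equation written for every $t_0$ prescribes infinitely many
pair distributions, which need not belong to any one process. Without the Markov property, an
equation for one-time probabilities cannot simply be read as an equation for conditional ones
\cite{hanggi}. For the convolution equation, the closest precedent known to us is that a
diffusion observed at a Brownian time solves the fractional equation of order $1/2$
\cite{bmn}. A two-sided version of that process is stationary, and a grey Brownian time gives
non-ergodic examples of lower order.

In this paper we will solve the consistency problem for all equations whose propagator is a
function, fixed by the medium, of the Fokker-Planck operator. The resulting criterion excludes
memory from the equation of Ref.~\cite{rubi}. We will then show that the convolution equation
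satisfies it for every viscoelastic kernel, including power laws of all orders $0<\alpha<1$
and a family of aging kernels. To our knowledge both results are new.

Section \textbf{II} establishes the criterion. Section \textbf{III} constructs the process for
a viscoelastic suspension and derives its Stokes-Einstein relation. The scope of the results
is discussed in the conclusions.

\section{Memory and local quasi-equilibrium}

We consider the position $x$ of a test particle in the diffusion regime. A potential $U$ will
be called confining if it is smooth and $P_{qe}\propto e^{-U/kT}$ can be normalized. The
temperature $T$ may differ from that of the bath. For an isotropic medium the equation of
Ref.~\cite{rubi} reads
\begin{equation}\label{local}
\frac{\partial P(t_0|t)}{\partial t}=B(t_0;t)\,{\cal L}P(t_0|t),\qquad
{\cal L}P=\nabla\cdot\left[P\nabla U+kT\nabla P\right],
\end{equation}
with $B\geq0$ locally integrable in $t$.

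We will keep $U$ and $T$ fixed in time, for the following reason. If they vary, averaging
Eq.~(\ref{local}) over $x_0$ shows that the one-time density obeys
$\partial_tp=B(t_0;t){\cal L}p$ for every $t_0<t$. Wherever $B$ actually depends on $t_0$,
both ${\cal L}p$ and $\partial_tp$ must vanish. Then $p=P_{qe}$ is constant in time, and so is
$\nabla U/T$. Any remaining variation of $T$ is a factor that can be absorbed in $B$.

Writing $P=fP_{qe}$ turns $-{\cal L}$ into $\Lambda=-kT\nabla^2+\nabla U\cdot\nabla$, which is
self-adjoint and non-negative for the product $(f,g)=\int fgP_{qe}\,dx$. The semigroup
$e^{-\theta\Lambda}$ belongs to a non-explosive reversible diffusion \cite{grigoryan}, which
we call the reference diffusion.

By a \emph{relaxation law} we mean a family of bounded continuous real functions
$\Phi_{t_0,t}(\lambda)$ of $\lambda\geq0$, given for $t_0<t$, with $\Phi_{t_0,t}(0)=1$. We
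call it \emph{consistent} if for every confining potential in three dimensions there is a
process $X_t$ such that
\begin{equation}\label{pair}
\langle f(X_{t_0})g(X_t)\rangle=\left(f,\Phi_{t_0,t}(\Lambda)g\right)
\end{equation}
for all $t_0<t$ and all bounded $f,g$. Equation (\ref{local}) corresponds to
$\Phi=e^{-\lambda\theta(t_0,t)}$ with $\theta(t_0,t)=\int_{t_0}^tB(t_0;t')dt'$. Convolution
equations and models with an independently fluctuating mobility also have the form
(\ref{pair}).

To state the criterion, we call a \emph{tree clock} a family of finite random variables
$\Theta(t,t')=\Theta(t',t)\geq0$, with $\Theta(t,t)=0$, such that for any four times, almost
surely,
\begin{equation}\label{four}
\Theta_{12}+\Theta_{34}\leq\max\left(\Theta_{13}+\Theta_{24},\,\Theta_{14}+\Theta_{23}\right),
\qquad\Theta_{ab}=\Theta(t_a,t_b).
\end{equation}
A finite array satisfies Eq.~(\ref{four}) exactly when its entries are the path distances
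between points of a tree, and the tree spanned by those points is then unique \cite{buneman}.
We will prove that \emph{a relaxation law is consistent if and only if}
\begin{equation}\label{criterion}
\Phi_{t_0,t}(\lambda)=\left\langle e^{-\lambda\Theta(t_0,t)}\right\rangle
\quad\mbox{\emph{for some tree clock} }\Theta .
\end{equation}

Sufficiency uses the familiar notion of a tree-indexed Markov process \cite{bp}. Given
finitely many times, sample their tree. Choose a root, assign to it a position drawn from
$P_{qe}$, and run the reference diffusion away from the root, independently along different
branches. Let $X_t$ be the position at the point representing $t$. By detailed balance the
result does not depend on the root, and its restriction to a subtree is the same construction
on that subtree. Kolmogorov's extension theorem therefore gives a process. Two points at
distance $\Theta$ are related by $e^{-\Theta\Lambda}$, which proves Eq.~(\ref{pair}). This
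argument works in any dimension. For $U=0$ it defines the displacements of a free particle.

\subsection{Necessity of the tree}

We first show that confining potentials can imitate any finite network, by the standard device
of wells joined by channels \cite{cdv}. Consider an irreducible reversible chain on finitely
many states, with rates $w_{ij}$ and stationary law $\pi_i$. Put
$(Qv)_i=\sum_jw_{ij}(v_i-v_j)$, and $c_e=\pi_iw_{ij}$ for each edge $e=\{i,j\}$.

Take separated balls $W_i$ and, for each edge, a tube $C_e$ joining its two balls. In three
dimensions the tubes can be kept apart from each other and from the remaining balls, and the
union $\Omega$ can be made a bounded connected Lipschitz domain. Let $\kappa_e\in(0,\infty)$
be the minimum of $\int_{C_e}e^{-x^2}|\nabla f|^2$ over functions equal to $0$ on one end ball
and $1$ on the other. Define $\rho_\varepsilon=h_\varepsilon e^{-x^2}$, where
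\begin{equation}
h_\varepsilon=\frac{\pi_i}{\int_{W_i}e^{-x^2}}\ \mbox{ on }W_i,\qquad
h_\varepsilon=\frac{\varepsilon c_e}{\kappa_e}\ \mbox{ on }C_e,\qquad
h_\varepsilon=\varepsilon^2\ \mbox{ elsewhere}.
\end{equation}
Its total mass tends to one as $\varepsilon\to0$. Let $\Lambda_\varepsilon$ be the operator of
the form $\varepsilon^{-1}\int\rho_\varepsilon|\nabla f|^2$ in $L^2(\rho_\varepsilon)$. For
$g=\sum_iv_i1_{W_i}$ and $z>0$,
\begin{equation}\label{var}
\left(g,(z+\Lambda_\varepsilon)^{-1}g\right)
=\max_f\int\rho_\varepsilon\left[2fg-zf^2-\varepsilon^{-1}|\nabla f|^2\right]dx .
\end{equation}
The limit of this expression is
\begin{equation}\label{varlim}
\max_u\Big[\sum_i\pi_i(2u_iv_i-zu_i^2)-\sum_{e=\{i,j\}}c_e(u_i-u_j)^2\Big]
=\sum_i\pi_iv_i\left[(z+Q)^{-1}v\right]_i .
\end{equation}
For the lower bound, take $f=u_i$ on $W_i$, use the optimal profile in each tube, and extend
$f$ to a compactly supported $H^1$ function. For the upper bound, note that the maximum
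(\ref{var}) is non-negative. The maximizers therefore have $\int f^2=O(1)$ and
$\int|\nabla f|^2=O(\varepsilon)$ on the balls, and $\int|\nabla f|^2=O(1)$ on the tubes. By
the Poincar\'e inequality they are bounded in $H^1(\Omega)$, and any weak limit is constant on
each ball. Keeping the first two terms on the balls and the gradient term on the tubes, and
using lower semicontinuity, gives the bound (\ref{varlim}).

For fixed $\varepsilon$ we may mollify $h_\varepsilon$ to a smooth $\tilde h$ lying between the
same positive constants. Subtracting the two Euler equations shows that the maximizer $f$
changes, in the $H^1$ norm with weight $e^{-x^2}$, by at most a constant times the weighted
$L^2$ norm of $(\tilde h-h_\varepsilon)(|g|+|f|+|\nabla f|)$. This vanishes with the
mollification length by dominated convergence. Hence the limit (\ref{varlim}) also holds along
a diagonal sequence of smooth densities $\rho$. After dilating space by
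$\sqrt{kT\varepsilon}$, the operator is exactly the $\Lambda$ of the confining potential
$U=-kT\ln\rho$.

The spectral measures of $g$ have converging Stieltjes transforms and converging masses, so
they converge weakly to the spectral measure of $v$ for $Q$. By polarization,
\begin{equation}\label{network}
\left(1_{W_i},F(\Lambda)1_{W_j}\right)\longrightarrow\pi_iF(Q)_{ij}
\end{equation}
for every bounded continuous $F$. Now let $\Phi$ be consistent and fix $t_1<\dots<t_m$. We
record the ball occupied at each of these times and pass to a subsequential limit. This gives
random states $Y_1,\dots,Y_m$ of the chain with
\begin{equation}\label{chain}
{\rm Prob}(Y_a=i,\,Y_b=j)=\pi_i\,\Phi_{t_a,t_b}(Q)_{ij},\qquad a<b .
\end{equation}
We will apply Eq.~(\ref{chain}) to two networks.

The first is a row of states $0,\dots,n+1$ with distinct positive forward rates
$\lambda_0,\dots,\lambda_n$ and backward rates tending to zero. The limiting matrix $Q$ is
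bidiagonal with simple spectrum, so $\Phi(Q)$ converges, and its $(0,n)$ entry is
$(-1)^n\lambda_0\cdots\lambda_{n-1}\Phi[\lambda_0,\dots,\lambda_n]$, the bracket being a
divided difference. By Eq.~(\ref{chain}) this entry is non-negative. This argument goes back
to Micchelli and Willoughby \cite{mw}. The finite differences of $\Phi$ thus alternate in
sign, and Bernstein's theorem \cite{ssv} gives
\begin{equation}
\Phi_{t_0,t}(\lambda)=\int_{[0,\infty)}e^{-\lambda\theta}\,\nu_{t_0,t}(d\theta)
\end{equation}
for a probability measure $\nu_{t_0,t}$. Equation (\ref{chain}) now says that $Y_a$ and $Y_b$
are distributed as the two ends of a stationary run of the chain whose duration has law
$\nu_{t_a,t_b}$.

The second network allows that duration to be read from the two ends. Take a finite connected
graph of degree three with no cycle shorter than $5N^2$, which exists for every $N$ \cite{es},
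and give each edge the rate $N$. In any ball of radius $N^2$ the graph distance $d$ is that of
the infinite tree of degree three. On that tree the distance from the starting point, when
positive, increases at rate $2N$ and decreases at rate $N$. After a time $\theta$ we therefore
have $d/N\to\theta$ in probability. The same holds on the graph, since the number of jumps is
Poissonian with mean $3N\theta\ll N^2$.

It follows that $d(Y_a,Y_b)/N$ converges in law to $\nu_{t_a,t_b}$. With probability tending
to one, all the $Y_a$ lie within $N^2$ of $Y_1$, and their distances then satisfy
Eq.~(\ref{four}). A subsequential limit of the array $d(Y_a,Y_b)/N$ is thus a tree clock on
$t_1,\dots,t_m$ with the required marginals.

Finally, consider probability laws on the compact product space $[0,\infty]^{\mathbb R^2}$.
Those meeting the requirements on a given finite set of times form a non-empty closed set, and
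these sets have the finite intersection property. Any law in their intersection is a tree
clock satisfying Eq.~(\ref{criterion}). This completes the proof of the criterion.

\subsection{The two-time mobility}

If Eq.~(\ref{local}) is consistent, uniqueness of Laplace transforms gives $\Theta=\theta$, so
that $\theta$ itself is a tree distance. Fix $t_0<t_1$. For $t\geq t_1$, project the point $t$
onto the path joining $t_0$ to $t_1$. The projection lies at a distance
\begin{equation}
y(t)=\tfrac12\left[\theta(t_0,t_1)+\theta(t_1,t)-\theta(t_0,t)\right]\geq0
\end{equation}
from $t_1$. The function $y$ is continuous and $y(t_1)=0$. The distance from $t$ to the path
is $\theta(t_0,t)-\theta(t_0,t_1)+y(t)$, which is at least $y(t)$ because $B\geq0$.

Two points with different projections can only be connected through the path, so
$y(t')\neq y(t)$ implies $\theta(t,t')\geq y(t)$. Since $\theta(t,t')\to0$ as $t'\downarrow t$,
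the right derivative of $y$ vanishes wherever $y>0$. Together with continuity this forces
$y\equiv0$, that is,
\begin{equation}\label{additive}
\theta(t_0,t)=\theta(t_0,t_1)+\theta(t_1,t).
\end{equation}
Conversely, an additive $\theta$ is a distance on a line. We conclude that \emph{Eq.~(\ref{local})
is consistent if and only if $B(t_0;t)$ is independent of $t_0$ for almost every $t$}. It then
describes a Markov process with a deterministic change of time. Memory requires a random clock.

\section{Fokker-Planck description of viscoelastic suspensions}

We now characterize the suspension by the friction that it exerts on the test particle. Its
stationary part is taken to be a solvent term plus an arbitrary superposition of Maxwell
modes,
\begin{equation}\label{kernel}
\zeta(t)=\zeta_\infty\delta(t)+\int_{[0,\infty)}e^{-at}m(da),\qquad
\hat\zeta(s)=\zeta_\infty+\int_{[0,\infty)}\frac{m(da)}{s+a}<\infty\quad(s>0).
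\end{equation}
Here $\zeta_\infty\geq0$, $m$ is a positive measure, a hat denotes the Laplace transform, and
$\delta$ has full weight at an endpoint. We write $K(s)=s\hat\zeta(s)$ and assume
$K(\infty)=\infty$, which excludes an instantaneous elastic displacement. The medium is a
fluid if $K(0^+)=m(\{0\})=0$.

Aging is introduced through a continuous rate $\gamma(t)\geq0$ of structural relaxation. The
equation that will replace Eq.~(\ref{local}) is
\begin{equation}\label{main}
\int_{t_0}^t\zeta(t,t')\,\frac{\partial P(t_0|t')}{\partial t'}\,dt'
=\nabla\cdot\left[P(t_0|t)\nabla U+kT\nabla P(t_0|t)\right],\qquad
\zeta(t,t')=\zeta(t-t')\,e^{-\int_{t'}^t\gamma}.
\end{equation}
For instance, $\gamma=\mu/t$ for $t>0$ gives $\zeta(t-t')(t'/t)^\mu$, a stationary cage
relaxation multiplied by an aging decay. The choice $\gamma=0$, $\hat\zeta\propto s^{\alpha-1}$
gives the fractional equation.

We begin with $\gamma=0$. The relaxation law $\Phi^0(t-t_0,\lambda)$ of Eq.~(\ref{main}) is
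then given by
\begin{equation}\label{target}
\int_0^\infty se^{-st}\,\Phi^0(t,\lambda)\,dt=\frac{K(s)}{K(s)+\lambda}.
\end{equation}
Let $\Theta_s$ denote the reading $\Theta(0,t)$ of a clock after an independent exponential
time $t$ of rate $s$. By Eqs.~(\ref{criterion}) and (\ref{target}), we need a stationary tree
clock for which $\Theta_s$ is exponential of rate $K(s)$ for every $s$.

\subsection{Construction of the clock}

The basic operation folds a line. Let $Z(x)$ be the distance from $x$ to the nearest point of
a Poisson process of density $b/2$ on the line. For $0\leq y<\ell$ we compute the probability
that $Z(\ell)-Z(0)>y$.

Let the Poisson point nearest to the origin be at $\pm z$. The event requires both $(-z,z)$
and $[\ell-z-y,\ell+z+y]$ to be empty. If $z<z_0=(\ell-y)/2$, these intervals are disjoint,
their total length is $4z+2y$, and both signs are allowed. If $z>z_0$, their union has length
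$2z+\ell+y$ and only the point $-z$ is allowed. The probability is therefore
\begin{equation}
b\int_0^{z_0}e^{-b(2z+y)}dz+\frac b2\int_{z_0}^\infty e^{-b(2z+\ell+y)/2}dz
=\tfrac12\left(e^{-by}-e^{-b\ell}\right)+\tfrac12e^{-b\ell}=\tfrac12e^{-by}.
\end{equation}
The law of $Z$ is invariant under translations and reflections, and $Z$ does not increase
distances. Hence
\begin{equation}\label{fold}
|Z(x+\ell)-Z(x)|\ \mbox{ has the law of }\ \min(\ell,E_b),
\end{equation}
where $E_b$ is exponential of rate $b$.

We apply this operation to a structure made of countably many \emph{rods}, which are closed
intervals of the line, and of \emph{joints}, each of which attaches a point of one rod to a
point of another. The graph of rods and joints is a tree, and each time $t$ is assigned a
point on some rod. The route between two times crosses a unique sequence of distinct rods. The
part travelled on each of them will be called a \emph{leg}. The sum of the lengths of the legs
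is a tree distance, because intervals glued at single points without cycles form a tree.

Initially there is one rod, the time axis itself. We use two moves.
\begin{itemize}
\item \emph{Cutting at rate $c$.} Each rod is divided at the points of an independent Poisson
process of density $c$. Adjacent pieces become rods attached by a new joint.
\item \emph{Folding at rate $b$.} Each rod is replaced by its image under an independent copy
of $Z$. The joints and times on it are carried along, and no rods are merged.
\end{itemize}
A move of rate zero does nothing. Both moves keep the graph a tree, and both are statistically
invariant under translations and reflections of a rod. Any finite sequence of moves thus gives
a stationary, time-reversible tree clock with $\Theta(t,t')\leq|t-t'|$.

We now follow the route from $0$ to an independent exponential time of rate $s$. Say that it
has type $(\psi,q)$ if it has $n$ legs with probability $q(1-q)^{n-1}$ and, given $n$, their
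lengths are independent exponentials of rate $\psi$. Equivalently, its total length is
exponential of rate $q\psi$ and its joints form a Poisson process of density $(1-q)\psi$. The
initial type is $(s,1)$.

Cutting leaves the total length unchanged and adds Poissonian joints of density $c$. Folding
leaves the number of legs unchanged. Since the legs lie on distinct rods, Eq.~(\ref{fold})
applies to each independently and raises its rate by $b$. Thus
\begin{equation}\label{moves}
\mbox{cutting: }(\psi,q)\to\Big(\psi+c,\ \frac{q\psi}{\psi+c}\Big),\qquad
\mbox{folding: }(\psi,q)\to(\psi+b,\ q).
\end{equation}
Take numbers $0=b_0\leq a_1\leq b_1\leq a_2\leq\cdots$. In step $j$, cut at rate $a_j-b_{j-1}$
and then fold at rate $b_j-a_j$. By induction, after $j$ steps
\begin{equation}\label{product}
\psi=s+b_j,\qquad q=\prod_{i\leq j}\frac{s+b_{i-1}}{s+a_i},\qquad
q\psi=s\prod_{i\leq j}\frac{s+b_i}{s+a_i}.
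\end{equation}
So $\Theta_s$ is exponential for every $s$. The last product has interlacing poles and zeros,
which is precisely the form of $\hat\zeta/\zeta_\infty$ for finitely many Maxwell modes.

To reach all kernels we use two properties of the non-zero functions of the form
(\ref{kernel}), known as Stieltjes functions (Ref.~\cite{ssv}, Chaps.~6 and 7). First, they
are exactly the functions
\begin{equation}\label{phase}
\hat\zeta(s)=\hat\zeta(1)\exp\int_0^\infty\Big(\frac1{s+v}-\frac1{1+v}\Big)\chi(v)\,dv,
\qquad0\leq\chi\leq1,
\end{equation}
with $\chi$ measurable and $\hat\zeta(1)>0$. The fractional kernel has $\chi=1-\alpha$.
Second, $1/(s+\lambda/\hat\zeta)$ is again a Stieltjes function. By Eq.~(\ref{target}),
$\Phi^0(t,\lambda)$ is therefore a mixture of non-increasing exponentials in $t$, with
$\Phi^0(0^+,\lambda)=1$.

For each $n$ we perform $n^2$ steps with $b_j=j/n$ and $b_j-a_j=\int_{b_{j-1}}^{b_j}\chi\,dv$.
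The indicator $\chi_n$ of $\bigcup_j[a_j,b_j]$ converges to $\chi$ when tested against any
integrable function. After multiplying all lengths by a constant, Eq.~(\ref{product}) gives a
clock $\Theta^{(n)}$ for which $\Theta^{(n)}_s$ is exponential of rate $K_n(s)$, where $K_n/s$
is Eq.~(\ref{phase}) with $\chi_n$ in place of $\chi$. Hence $K_n(s)\to K(s)$.

The functions $\langle e^{-\lambda\Theta^{(n)}(0,t)}\rangle$ are continuous in $t$ and satisfy
Eq.~(\ref{target}) with $K_n$, so they are non-increasing. Convergence of their Laplace
transforms then implies convergence to $\Phi^0(t,\lambda)$ at every $t>0$. To control large
values, average the inequality $\Theta(0,t)\leq\Theta(0,t')+\Theta(t',t)$ over $0<t'<t$. For
integer $p\geq1$ this gives
\begin{equation}\label{moments}
\big\langle\Theta^{(n)}(0,t)^p\big\rangle
\leq\frac{2^p}{t}\int_0^t\big\langle\Theta^{(n)}(0,t')^p\big\rangle dt'
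\leq\frac{e\,2^p\,p!}{K_n(1/t)^p}.
\end{equation}
Let $\Theta$ be any limit point of the laws of $\Theta^{(n)}$ on $[0,\infty]^{\mathbb R^2}$.
It satisfies Eq.~(\ref{moments}) with $K$, and so is finite. It inherits Eq.~(\ref{four}),
stationarity and time reversibility, which are closed conditions, and its relaxation law is
$\Phi^0$. This proves consistency for $\gamma=0$.

For $\gamma\neq0$ we place Poissonian events of rate $\gamma(t)$ on the time axis. We use an
independent copy of the stationary clock on each interval between events, and glue consecutive
trees at the point representing their common event. The result is a tree clock. Let $\Phi$ be
its relaxation law, $E(t)=\exp\int_{t_0}^t\gamma$, and $W(t)=E(t)\Phi_{t_0,t}(\lambda)$.
Conditioning on the last event before $t$ gives
\begin{equation}\label{renewal}
W(t)=\Phi^0(t-t_0)+\int_{t_0}^t\gamma(t')W(t')\,\Phi^0(t-t')\,dt'.
\end{equation}
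Its derivative is
\begin{equation}\label{derivative}
E(t)\,\partial_t\Phi_{t_0,t}=\dot W-\gamma W
=\dot\Phi^0(t-t_0)+\int_{t_0}^t\gamma(t')W(t')\,\dot\Phi^0(t-t')\,dt'.
\end{equation}
We convolve this identity with $\zeta$ and use $\zeta*\dot\Phi^0=-\lambda\Phi^0$. By
Eq.~(\ref{renewal}) the right-hand side becomes $-\lambda W$. Dividing by $E(t)$,
\begin{equation}\label{mode}
\int_{t_0}^t\zeta(t,t')\,\partial_{t'}\Phi_{t_0,t'}\,dt'=-\lambda\Phi_{t_0,t},
\end{equation}
which is Eq.~(\ref{main}) in the spectral representation of $\Lambda$. The solution is unique.
Indeed, for any absolutely continuous solution with initial value one, the difference $\Delta$
between the two sides of Eq.~(\ref{renewal}) satisfies $(\zeta+\lambda)*\Delta=0$. It vanishes
by Titchmarsh's convolution theorem, and the Volterra equation (\ref{renewal}) determines $W$.

We have thus obtained our main result: \emph{for every kernel (\ref{kernel}) with
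$K(\infty)=\infty$, every rate $\gamma(t)$ and every confining potential in any dimension,
there is a process with one-time density $P_{qe}$ whose conditional probability obeys
Eq.~(\ref{main}) from every origin $t_0$. For $\gamma=0$ the process is stationary and
invariant under time reversal.}

\subsection{Continuity and ergodicity}

Let $\gamma=0$. An increment of the stationary reference diffusion is half the difference of a
forward and a backward Brownian increment \cite{lz}. Its moment of order $2p$ over a time
$\theta$ is therefore at most $C_p\theta^p$, and Eq.~(\ref{moments}) gives
$\langle|X_t-X_0|^{2p}\rangle\leq C_p'K(1/t)^{-p}$. By Kolmogorov's criterion, \emph{the paths
can be chosen continuous if $K(s)$ grows at least as a positive power of $s$}. This includes
every kernel with a solvent term and every fractional kernel.

To prove ergodicity in a fluid, let $I$ and $J$ be finite subsets of $[0,w]$ containing $0$.
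We first compare the clock on $I$ with the clock on $J+t$. Fix $u>0$ and interrupt the
construction of $\Theta^{(n)}$ after the first step with $b_j\geq u$.

At that stage a time interval of length $w$ lies isometrically on a single rod with
probability $e^{-b_jw}$. This is because a cutting spares it with probability $e^{-cw}$ and, by
Eq.~(\ref{fold}), a folding preserves its length with probability $e^{-bw}$. Let $S(t)$ be the
probability that $0$ and $t$ lie on the same rod. The preceding estimate shows that $S$ is
continuous, and by Eq.~(\ref{product})
\begin{equation}
s\hat S(s)=q(s)=\exp\Big[-\int_0^{b_j}\frac{1-\chi_n(v)}{s+v}\,dv\Big].
\end{equation}
Thus $\hat S$ has the form (\ref{phase}), with the function $\chi_n$ below $b_j$ and $1$ above.
Consequently $S$ is non-increasing, and $S(t)\leq e\,q(1/t)$.

Except on an event of probability at most $2b_jw+S(t)$, the intervals $[0,w]$ and $[t,t+w]$
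lie isometrically on two different rods. All later moves act on those rods independently, and
the law of their action on a segment depends only on its length. Conditionally, the clocks on
$I$ and $J+t$ then have a fixed product law. Their joint law therefore differs from the product
of its marginals, in total variation, by at most three times the exceptional probability. This
bound passes to weak limits, and for $\Theta$ it reads
\begin{equation}\label{tv}
6uw+3e\exp\Big[-\int_0^u\frac{1-\chi(v)}{v+1/t}\,dv\Big].
\end{equation}
Equation (\ref{phase}) can be rewritten as
$K(s)=K(1)\exp[-\int_0^\infty(\frac1{s+v}-\frac1{1+v})(1-\chi)dv]$. The fluid condition
$K(0^+)=0$ thus means that $\int_0^u(1-\chi)\,dv/v=\infty$. Letting $t\to\infty$ and then
$u\to0$ in Eq.~(\ref{tv}), we find that the two clocks become independent.

Let now $F_1$ and $F_2$ be functions, bounded by one, of the positions at the times $I$ and
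$J+t$ respectively. Since $\Phi^0(\infty,\lambda)=0$ for $\lambda>0$, the distance
$\Theta(0,t)$ diverges in probability. The diameters of the two subtrees have laws independent
of $t$, so their separation $L$ also diverges. Given the clock, the Markov property on the tree
bounds the covariance of $F_1$ and $F_2$ by
\begin{equation}
\int P_{qe}(x_0)\,\big|p_L(x_0|x)-P_{qe}(x)\big|\,dx\,dx_0,
\end{equation}
where $p_L$ is the transition density of the reference diffusion. This density is positive, so
the bound vanishes as $L\to\infty$ by Doob's theorem. The conditional means of $F_1$ and $F_2$
depend only on the clocks on $I$ and $J+t$, and their covariance vanishes by Eq.~(\ref{tv}).
Hence \emph{in a fluid the process is mixing, and therefore ergodic}.

In particular, the fractional Fokker-Planck equation of any order $0<\alpha<1$ holds from every
origin for a stationary, time-reversible, ergodic process with continuous paths. Aging and
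ergodicity breaking belong to the random walk usually associated with that equation, and are
not implied by the equation itself.

\subsection{The generalized Stokes-Einstein relation}

For a free particle, $\langle|X_t-X_{t_0}|^2\rangle=6kT\langle\Theta(t_0,t)\rangle$. The
two-time diffusion coefficient is thus $D(t_0,t)=kT\,\partial_t\langle\Theta(t_0,t)\rangle$.
For $\gamma=0$ it is a function $D^0(t-t_0)$ with Laplace transform $kT/K(s)$, so that
$\zeta*D^0=kT$. Taking the term of first order in $\lambda$ in Eq.~(\ref{renewal}) and
differentiating in time gives
\begin{equation}
E(t)D(t_0,t)=D^0(t-t_0)+\int_{t_0}^t\gamma(t')E(t')D^0(t-t')\,dt'.
\end{equation}
Convolution with $\zeta$ turns the right-hand side into $kTE(t)$. If we introduce the
relaxation modulus through Stokes' law, $\zeta(t,t')=6\pi RG(t,t')$, with $R$ the radius of the
particle, we obtain
\begin{equation}\label{SEaging}
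\int_{t_0}^tG(t,t')\,D(t_0,t')\,dt'=\frac{kT}{6\pi R}
\end{equation}
at every age $t_0$. Without aging this reduces to the relation of Mason and Weitz \cite{mason}
at the quasi-equilibrium temperature.

The criterion (\ref{criterion}) also tells us how this relation can fail. Take any consistent
law that depends only on $t-t_0$, with a finite, continuous mean square displacement that is
not identically zero. The frequency-dependent diffusion coefficient, defined as $s^2/6$ times
the Laplace transform of that displacement, is $D(s)=kTs\langle\Theta_s\rangle$.

We define the viscosity by an independent measurement, the relaxation of the particle in a trap
$U=\lambda x^2/2$. Since $\Lambda x=\lambda x$, the mean position decays as $\Phi(t,\lambda)$.
The force balance $6\pi R\,\eta(s)(1-s\hat\Phi)=\lambda\hat\Phi$, with
$s\hat\Phi=\langle e^{-\lambda\Theta_s}\rangle$, then gives
\begin{equation}\label{SE}
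D\eta=\frac{kT_B}{6\pi R}\,A,\qquad
A=\frac{T}{T_B}\,
\frac{\lambda\langle\Theta_s\rangle\,\langle e^{-\lambda\Theta_s}\rangle}
{1-\langle e^{-\lambda\Theta_s}\rangle}.
\end{equation}
The temperature contributes only a constant factor, and all the frequency dependence of $A$
comes from the distribution of the clock. We have $A=T/T_B$ for all $\lambda$ and $s$ if and
only if $\Theta_s$ is exponential, that is, if and only if the law has the convolution form
(\ref{target}).

The tree also limits the growth of $A$ at low frequencies. By the triangle inequality,
$\langle\Theta(0,t)\rangle\leq C(1+t)$, so $\langle\Theta_s\rangle=O(1/s)$. The function
$h(t)=1-\Phi(t,\lambda)$ likewise satisfies $h(t_1)\leq h(t)+h(t+t_1)$. Choosing $t_1$ with
$h(t_1)>0$ and integrating against $se^{-st}$ gives
$1-\langle e^{-\lambda\Theta_s}\rangle\geq h(t_1)/(1+e^{st_1})$. For fixed $\lambda>0$ we
conclude that
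\begin{equation}\label{bound}
A=O(1/s)\qquad(s\to0).
\end{equation}
\emph{A low-frequency law $A\propto s^\epsilon$ therefore requires $\epsilon\geq-1$.}

Every exponent $-1\leq\epsilon<0$ occurs, even with $T=T_B$. To see this we use the known
mechanism of coexisting environments \cite{tarjus}. With probability $f\in(0,1)$ take the clock
of the kernel $\hat\zeta=\zeta_\infty(1+y)$, $y=(\tau s)^\epsilon$, and otherwise that of
$\hat\zeta=\zeta_\infty$. This mixture is a tree clock, although it is not ergodic. In
Eq.~(\ref{SE}) we then have $\langle\Theta_s\rangle=\langle1/K\rangle$ and
$\langle e^{-\lambda\Theta_s}\rangle=\langle K/(K+\lambda)\rangle$. As $s\to0$ these behave as
$s^{-1}$ and $s^{1+\epsilon}$, so that $A\propto s^\epsilon$ for every $\lambda>0$. In the limit
of a stiff trap,
\begin{equation}
A=\langle K\rangle\langle1/K\rangle=1+f(1-f)\,\frac{y^2}{1+y},
\end{equation}
which tends to one at high frequencies. The value $\epsilon=-0.77$ used in Ref.~\cite{rubi}
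lies in the allowed range, and can thus arise without any difference of temperatures.

\section{Conclusions}

We have characterized the relaxation laws that can describe a particle at local
quasi-equilibrium from all time origins and in all confining potentials. They are the Laplace
transforms of distances in a random tree. A deterministic two-time mobility meets this
condition only in the Markovian case.

Equation (\ref{main}) meets it for every viscoelastic kernel (\ref{kernel}), with or without
the aging factor. The tree is built by alternately cutting and folding the time axis, at rates
given by the gaps between the poles and zeros of the friction. For a fluid without aging the
resulting process is ergodic, even when the memory decays as a power law. The same
representation gives the factor $A$ of the generalized Stokes-Einstein relation and the range
of its possible exponents.

These results have definite limits. The necessity proof uses labyrinthine potentials in three
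dimensions, so it does not exclude Eq.~(\ref{local}) for a particular potential, or with a
mobility that depends on the potential. We have treated static forces in the diffusion regime.
The friction kernel is an input, and identifying the viscosity felt by the particle with the
macroscopic one remains an assumption. Finally, the process has been constructed
probabilistically and has not been derived from the interactions between colloids. It shares
the mean square displacement of the generalized Langevin equation but is in general not
Gaussian, so displacement distributions would tell the two descriptions apart in a given
suspension.

\end{document}
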